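\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\A{\mathcal{A}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\n{\mathbf{n}}
\def\eps{\varepsilon}

\title{Billiard tables with a smooth first integral are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth convex closed planar curve of positive curvature is a $C^\infty$ limit of curves whose billiard map has a non-constant smooth first integral. This holds for Birkhoff, Outer, Symplectic and Minkowski billiards. The curve is changed only on a prescribed arc, or on the rotated copies of that arc if a rotational symmetry is to be kept. The integral comes from periodic discs on which the dynamics is smoothly conjugate to an irrational rotation. These discs accumulate on the whole boundary of the phase cylinder and on every KAM curve. Thus, in contrast with a foliated collar, integrability on an open set is very far from characterizing ellipses.
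\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

\subsection{Background}

An \emph{oval} is a closed convex $C^\infty$ curve $\gamma\subset\R^2$ of positive curvature, enclosing the origin. We write $\n(x)=(\cos x,\sin x)$, and $[\cdot,\cdot]$ for the determinant. In each of the billiards below, the oval is described by a $2\pi$-periodic function $f$, and the generating function has the form
\[
L(x,x')=\L\big(x,x',f(x),f(x')\big),
\]
where $\L(x,x',y,y')$ does not depend on the oval. The phase cylinder $\A$ consists of the admissible pairs $(x,x')$, which we call chords, modulo a simultaneous shift by $2\pi$. The billiard map $T$ is the diffeomorphism of $\A$ which sends $(x^-,x)$ to $(x,x^+)$ when
\begin{equation}\label{eq:EL}
L_2(x^-,x)+L_1(x,x^+)=0 .
\end{equation}
Here subscripts denote partial derivatives.

\begin{enumerate}
\item \textbf{Birkhoff and Minkowski billiards} \cite{GT}. Fix a norm $N$, not necessarily symmetric, whose unit circle is an oval. The Euclidean norm gives the Birkhoff billiard. We take $\gamma(x)=f(x)\n(x)$ and
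\[
\L=N\big(y'\n(x')-y\,\n(x)\big),\qquad 0<x'-x<2\pi .
\]
\item \textbf{Outer billiards} \cite{Tab}. Now $f$ is the support function, and $(x,x')$ stands for the intersection point of the tangent lines with normals $\n(x)$, $\n(x')$. We take
\[
\L=\frac{2yy'-(y^2+y'^2)\cos(x'-x)}{2\sin(x'-x)},\qquad 0<x'-x<\pi .
\]
Summed over a circumscribed polygon, this gives its area.
\item \textbf{Symplectic billiards} \cite{AT}. Again $\gamma(x)=f(x)\n(x)$, and $\L=yy'\sin(x'-x)$. A chord with $0<x'-x<2\pi$ is admissible if $[\dot\gamma(x),\dot\gamma(x')]>0$.
\end{enumerate}

The diagonal $\{x'=x\}$ will be called the \emph{boundary} of $\A$. A \emph{KAM curve} is a curve $\{(U(\theta),U(\theta+\omega))\}\subset\A$ on which $T$ acts by $\theta\mapsto\theta+\omega$, where $U$ is a lift of an orientation preserving $C^\infty$ diffeomorphism of $\R/2\pi\Z$ and $\omega/2\pi$ is Diophantine.

A \emph{rotation disc} is a smoothly embedded closed disc $\mathcal D\subset\A$ such that, for some $n\ge1$, the discs $\mathcal D,\dots,T^{n-1}\mathcal D$ are disjoint, $T^n\mathcal D=\mathcal D$, and $T^n|_{\mathcal D}$ is $C^\infty$-conjugate to an irrational rotation of the Euclidean disc. The fixed point of $T^n|_{\mathcal D}$ is its \emph{center}. A rotation disc can be shrunk about its center at will.

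\subsection{Formulation of the Results}

The Birkhoff conjecture predicts that only ellipses give integrable billiards. For foliations by \emph{rotational} invariant curves it is now strongly supported. The case of the whole cylinder was settled in \cite{B93} for Birkhoff billiards, in \cite{B24} for Outer billiards and in \cite{BB} for Symplectic billiards. Tables close to an ellipse were treated in \cite{KS}, and centrally symmetric tables in \cite{BM22}. Two recent preprints \cite{OAI} show that an oval is an ellipse as soon as its Birkhoff billiard has a collar of the boundary foliated by rotational invariant curves. A non-constant integral polynomial in the velocity also forces an ellipse \cite{BM17,Gl}.

Symmetry makes this rigidity very local. Bialy and Tsodikovich \cite{BT} proved that a table with a rotational symmetry of order $k\ge3$ is a circle if it is integrable near a single rotational invariant curve of rotation number $r/k$, with $r$ coprime to $k$. They obtained analogous results for the other three billiards.

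It is natural to ask how much of this survives when the billiard is integrable on an arbitrary open set, whose invariant curves may be contractible. One gets obvious examples by keeping two arcs of an ellipse around the ends of its minor axis. Treschev \cite{Tr13,Tr17} proposed a non-obvious one: a formal power series describing a doubly symmetric table which is linearizable near an orbit of period two. Wang and Zhang \cite{WZ} proved Gevrey bounds for this series, and Koval \cite{Ko} proved generic divergence for its non-symmetric generalization. These works concern a special table near a special orbit. We do not discuss the convergence of Treschev's series. We show instead that in the smooth category integrability on an open set can be achieved near \emph{every} table.

\begin{theorem}\label{thm:dense}
Fix one of the four billiards, an oval $\gamma$ and an open arc $J\subset\gamma$. Every $C^\infty$ neighborhood of $\gamma$ contains an oval $\tilde\gamma$, equal to $\gamma$ outside $J$, with the following property: the closure of the set of centers of its rotation discs contains the boundary of $\A$ and all the KAM curves of $\tilde\gamma$.

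If $\gamma$ is invariant under the rotation by $2\pi/k$ (and so is $N$, in the Minkowski case), then $\tilde\gamma$ can be chosen with the same symmetry, with $J$ replaced by the union of its $k$ rotated copies.
\end{theorem}

The method also applies to a given elliptic orbit of any period, with no symmetry assumption.

\begin{theorem}\label{thm:elliptic}
Fix one of the four billiards. Suppose that an oval has a $q$-periodic orbit with multipliers $e^{\pm i\alpha}$, where $\alpha/2\pi$ is Diophantine, and that this orbit visits some point of the oval only once per period. Then one can change the oval in an arbitrarily small neighborhood of this point, by a smooth and arbitrarily $C^2$-small perturbation, so that $T^q$ is $C^\infty$-conjugate to the rotation by $\alpha$ on a disc arbitrarily close to the orbit.
\end{theorem}

The next theorem shows that the rigidity found in \cite{BT} disappears if the rotational curve of $k$-periodic orbits is replaced by a single symmetric $k$-periodic orbit.

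\begin{theorem}\label{thm:polygon}
Let $k\ge3$, and let $0<r<k/2$ be coprime to $k$. For each of the Birkhoff, Outer and Symplectic billiards, every $C^\infty$ neighborhood of the circle contains an oval, invariant under the rotation by $2\pi/k$, for which a regular $k$-gon of rotation number $r/k$ is the center of a rotation disc.
\end{theorem}

The idea of the proofs is as follows. The perturbed table has only one functional parameter, so it cannot close all the resonances of a twisting family of invariant curves. If all the curves have the same Diophantine rotation number, however, there is just one obstruction per curve, namely the averaged action. Treschev used this average to determine the Taylor coefficients of his table. Since contractible curves have turning points, the linearized average is a weighted Abel transform, and we invert it with a fixed loss of derivatives. Removing averaged actions by inverting an integral transform goes back to Guillemin's construction of Zoll metrics \cite{Gu}; see also \cite{AMN}. Our estimates are uniform as the rotation angle tends to zero. This lets us grow a rotation disc out of any one-parameter family of periodic orbits. Such families are created by a localized version of the theorem of Kaloshin and Zhang \cite{KZ} on the density of tables with a rational caustic.

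\subsection{First Integrals}

\begin{corollary}\label{cor:integral}
The billiard map of the oval $\tilde\gamma$ in Theorem \ref{thm:dense} has a $C^\infty$ first integral $F$ such that the closure of $\{dF\ne0\}$ contains the boundary of $\A$ and all KAM curves. In particular, for each of the four billiards, the ovals with a non-constant $C^\infty$ first integral are $C^\infty$-dense.
\end{corollary}

\begin{proof}
From a countable basis of open sets, keep those sets $\V_i$ which contain the center of a rotation disc. Shrink this disc so that it lies in $\V_i$. A radial bump function on it, transported to its iterates and extended by zero, is a compactly supported smooth integral $F_i$. We have $dF_i(z_i)\ne0$ at some $z_i\in\V_i$.

Choose constants $c_i$ inductively so that $\sum_{j\le i}c_j\,dF_j(z_i)\ne0$; this excludes at most one value of $c_i$. If the $c_i$ decrease fast enough, then $F=\sum c_iF_i$ converges in $C^\infty$ and $dF(z_i)\neq0$ for all $i$.
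\end{proof}

For Birkhoff billiards, the relative area of the KAM curves in the strip $\{0<x'-x<\eps\}$ tends to one as $\eps\to0$, see \cite{La,KP}. So the points near which $F$ is not constant form a set of density one at the boundary. We stress what is not claimed: the rotation discs themselves may have very small total area, and we do not prove that $dF\ne0$ on a dense subset of $\A$.

The paper is organized as follows. Section \ref{sec:lin} contains the analytic core. Theorems \ref{thm:elliptic} and \ref{thm:polygon} are proved in Section \ref{sec:loops}, and Theorem \ref{thm:dense} in Section \ref{sec:dense}. Section \ref{sec:open} lists some remaining questions.

\section{Linearization by a function of one variable}\label{sec:lin}

Let $\D$ be the closed unit disc, with points $\zeta=(u,v)$, and let
\[
R_\theta(u,v)=(u\cos\theta+v\sin\theta,\,-u\sin\theta+v\cos\theta).
\]
Given $\alpha\in(0,\pi)$ and a function $F$ on $\D$, put
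\[
F^\pm=F\circ R_{\pm\alpha},\qquad DF=\frac{F^+-F}{\alpha},\qquad \langle F\rangle=\frac1{2\pi}\int_0^{2\pi}F\circ R_\theta\,d\theta .
\]
The $C^m$ norm is denoted by $\|\cdot\|_m$. For fixed $c>0$ and a fixed integer $\tau\ge1$, we consider angles satisfying
\begin{equation}\label{eq:dioph}
|e^{ij\alpha}-1|\ge c\,\alpha\,|j|^{-\tau}\qquad\text{for all } j\in\Z\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:lin}
Let $\alpha_n\in(0,\pi)$ satisfy \eqref{eq:dioph}, and let $\ell_n(x,\xi,y,y')$ be a bounded sequence in $C^\infty([-2,2]^4)$. Suppose that, with $\alpha=\alpha_n$ and uniformly on $\D$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
\ell_n(u,Du,0,0)-D(uv/2)\to0,\\
\partial_y\ell_n(u,Du,0,0)+\big(\partial_{y'}\ell_n(u,Du,0,0)\big)^-\to1 .
\end{gathered}
\end{equation}
Then for large $n$ there are $g_n\in C^\infty([-3,3])$ and $\varphi_n\in C^\infty(\D)$, with $g_n\to0$ and $\varphi_n\to u$ in $C^\infty$, having the following properties (we omit the index $n$). The map $(\varphi,\varphi^+):\D\to\R^2$ is an embedding, and for every $\zeta\in\D$ the sequence $x_j=\varphi(R_{j\alpha}\zeta)$ is an extremal of $\sum_j\Lambda(x_j,x_{j+1})$, where
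\[
\Lambda(x,x')=\alpha\,\ell\Big(x,\frac{x'-x}{\alpha},g(x),g(x')\Big).
\]
\end{proposition}

We use the standard tame calculus \cite[Part II]{Ha}. A map is \emph{tame} if, for some fixed $d$ and on a ball in the $C^d$ norm, the $C^m$ norm of its value is at most $C_m(1+\|\text{argument}\|_{m+d})$ for every $m$. Products, compositions, inversion of maps close to the identity, integration over a parameter, and Seeley's linear extension from an interval or a disc are tame, together with their derivatives. So are compositions of tame maps. The integer $d$ may increase from line to line, but it never depends on $m$.

The first lemma removes the averages.

\begin{lemma}\label{lem:abel}
There is $d$ with the following property. Let $\varphi\in C^\infty(\R^2)$ and $W\in C^\infty(\D)$, with $\|\varphi-u\|_d$ and $\|W-1\|_d$ sufficiently small. Then there is a linear map $e\mapsto\eta$, from $C^\infty(\D)$ to the smooth functions supported in $(-3,3)$, such that
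\[
\langle W\cdot\eta\circ\varphi\rangle=\langle e\rangle
\]
and
\[
\|\eta\|_m\le C_m\Big(\|e\|_{m+d}+\big(\|\varphi-u\|_{m+d}+\|W\|_{m+d}\big)\|e\|_d\Big).
\]
\end{lemma}

\begin{proof}
We first straighten the turning points. Let $u=\tilde u(x,v)$ solve $\varphi(u,v)=x$. The function $I=\tilde u^2+v^2$ is close to $x^2+v^2$ on $[-3,3]^2$. Let $v=v_*(x)$ solve $I_v=0$, and put $I_*(x)=I(x,v_*(x))$. This function attains its minimum $0$ at $x_*=\varphi(0,0)$. By Taylor's formula, $I=X^2+Y^2$, where
\begin{align*}
X(x)&=(x-x_*)\Big(\int_0^1(1-t)\,I_*''\big(x_*+t(x-x_*)\big)\,dt\Big)^{1/2},\\
Y(x,v)&=(v-v_*)\Big(\int_0^1(1-t)\,I_{vv}\big(x,v_*+t(v-v_*)\big)\,dt\Big)^{1/2}.
\end{align*}
Hence $\Theta(u,v)=(X(\varphi),Y(\varphi,v))$ is a diffeomorphism of $\D$, close to the identity, which preserves every circle $|\zeta|=r$. Both $X$ and $\Theta^{\pm1}$ depend tamely on $\varphi$.

We look for $\eta=G\circ X$ with $G$ even. Changing variables by $\Theta$ in integrals over concentric discs, we get
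\[
\langle W\cdot\eta\circ\varphi\rangle=\langle\tilde W(X,Y)\,G(X)\rangle,\qquad \tilde W=(W\circ\Theta^{-1})\det d\Theta^{-1}.
\]
Since $G$ is even, we may replace $\tilde W$ by its average over the sign changes of $X$ and $Y$. With $\bar e(r)=\langle e\rangle(r,0)$, the equation to solve becomes
\begin{equation}\label{eq:abel}
\frac2\pi\int_0^{\pi/2}\tilde W(r\cos\beta,r\sin\beta)\,G(r\cos\beta)\,d\beta=\bar e(r),\qquad |r|\le1 .
\end{equation}

Consider Abel's operator on even functions, given for $x>0$ by
\[
(\mathcal J\bar e)(x)=\frac d{dx}\int_0^x\frac{\bar e(r)\,r\,dr}{\sqrt{x^2-r^2}}
=\frac d{dx}\Big(x\int_0^{\pi/2}\bar e(x\sin\theta)\sin\theta\,d\theta\Big).
\]
It is injective, and the last expression shows that it loses one derivative. Apply it to the left side of \eqref{eq:abel}. Before the differentiation, the result is an integral over a quarter of the disc of radius $x$:
\[
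\frac2\pi\iint\frac{\tilde W(X,Y)\,G(X)\,dX\,dY}{\sqrt{x^2-X^2-Y^2}}
=\frac2\pi\int_0^xG(X)\int_0^{\pi/2}\tilde W\big(X,\sqrt{x^2-X^2}\sin\theta\big)\,d\theta\,dX .
\]
Write $\tilde W_Y=Y\,W_1$, where $W_1(X,Y)=\int_0^1\tilde W_{YY}(X,tY)\,dt$. Differentiating in $x$ and substituting $X=x\cos\beta$, we find that \eqref{eq:abel} is equivalent to
\begin{equation}\label{eq:second}
G+\mathcal KG=\frac{\mathcal J\bar e}{\tilde W(\cdot,0)},\qquad
(\mathcal KG)(x)=\int_0^{\pi/2}K(x,\beta)\,G(x\cos\beta)\,d\beta,
\end{equation}
where
\[
K(x,\beta)=\frac{2x^2\sin\beta}{\pi\,\tilde W(x,0)}\int_0^{\pi/2}W_1(x\cos\beta,x\sin\beta\sin\theta)\sin^2\theta\,d\theta .
\]

The kernel $K$ is even in $x$, small in $C^1$, and tame in $(\varphi,W)$. Therefore $\|\mathcal KG\|_0\le\frac14\|G\|_0$. The Leibniz rule and interpolation also give
\[
\|\mathcal KG\|_m\le\tfrac12\|G\|_m+C_m(1+\|K\|_m)\|G\|_0 .
\]
Consequently the Neumann series for \eqref{eq:second} converges in every $C^m([-1,1])$. If $G_0$ denotes the right side of \eqref{eq:second}, then
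\[
\|G\|_m\le2\|G_0\|_m+C_m(1+\|K\|_m)\|G_0\|_0 .
\]
Finally, extend $G$ linearly to a function supported in $[-2,2]$, and set $\eta=G\circ X$.
\end{proof}

The second lemma is a form of the Nash--Moser theorem with an approximate right inverse \cite{Ze,Ha}. We prove it because we need to know that the constants are uniform. Let $\mathcal Z$ be the space of pairs $z=(\chi,g)$ of smooth functions, on $\R^2$ and on $\R$ respectively, of period $10$ in each variable.

\begin{lemma}\label{lem:NM}
Let $E$ be a smooth map from $\{z\in\mathcal Z:\|z\|_d\le\delta\}$ to $C^\infty(\D)$, and let $Q(z):C^\infty(\D)\to\mathcal Z$ be linear maps. Suppose that for all $m\ge0$,
\begin{gather}
\|E(z)\|_m\le C_m(1+\|z\|_{m+d}),\label{eq:N1}\\
\|E'(z)y\|_0\le C_0\|y\|_d,\qquad \|E''(z)(y,y)\|_0\le C_0\|y\|_d^2,\label{eq:N2}\\
\|Q(z)e\|_m\le C_m\big(\|e\|_{m+d}+\|z\|_{m+d}\|e\|_d\big),\label{eq:N3}\\
\|E'(z)Q(z)e-e\|_0\le C_0\|E(z)\|_d\|e\|_d.\label{eq:N4}
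\end{gather}
If $\eps=\|E(0)\|_0\le\eps_0$, then there is $z$ with $E(z)=0$ and $\|z\|_m\le C'_m\eps^{5/6}$ for all $m$. The constants $\eps_0>0$ and $C'_m$ depend only on $d$, $\delta$ and the sequence $(C_m)$.
\end{lemma}

\begin{proof}
We may assume $0<\eps\le\frac12$ and $\delta\le1$. Take smoothing operators $\Sigma_t$ with
\[
\|\Sigma_ty\|_{m+s}\le Ct^s\|y\|_m,\qquad \|y-\Sigma_ty\|_m\le Ct^{-s}\|y\|_{m+s}.
\]
Put $t_0=1/\eps$, $t_{n+1}=t_n^{3/2}$, $z_0=0$, and
\[
e_n=E(z_n),\qquad y_n=Q(z_n)e_n,\qquad z_{n+1}=z_n-\Sigma_{t_n}y_n .
\]
Assume inductively that $\|z_j\|_{2d}\le\delta$ and $\|e_j\|_0\le t_j^{-1}$ for $j\le n$. The constants below may depend on $m$, but not on $n$ or $\eps$.

By \eqref{eq:N1} and \eqref{eq:N3} we have $\|y_j\|_m\le C(1+\|z_j\|_{m+2d})$, so
\[
1+\|z_{j+1}\|_{m+2d}\le Ct_j^{2d}(1+\|z_j\|_{m+2d}).
\]
Since $t_0\cdots t_{n-1}\le t_n^2$, and $t_n$ grows faster than any geometric sequence, it follows that
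\[
\|e_n\|_m+\|y_n\|_m\le Ct_n^{4d+1}\qquad\text{for every } m.
\]
The exponent does not depend on $m$. Interpolating with $\|e_n\|_0\le t_n^{-1}$, we get $\|e_n\|_m\le Ct_n^{-7/8}$ for every $m$. In particular $\|y_n\|_0\le Ct_n^{-7/8}$, and a second interpolation gives $\|y_n\|_m\le Ct_n^{-5/6}$ for every $m$. Hence $\|z_{n+1}\|_m\le C\eps^{5/6}$, and $\|z_{n+1}\|_{2d}\le\delta$ if $\eps$ is small.

Finally, Taylor's formula with \eqref{eq:N2} and \eqref{eq:N4} gives
\[
\|e_{n+1}\|_0\le C\big(\|e_n\|_d^2+\|y_n-\Sigma_{t_n}y_n\|_d+\|y_n\|_d^2\big)\le Ct_n^{-5/3}\le t_{n+1}^{-1}.
\]
This completes the induction. The sequence $z_n$ converges in $C^\infty$ to the required solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
We omit the index $n$; all constants are independent of it. The angle enters only through $R_{\pm\alpha}$, through $D$, and through the inverse of $D$. Clearly $\|DF\|_m\le C_m\|F\|_{m+1}$.

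If $\langle F\rangle=0$, write $F=\sum_{j\ne0}F_j$ with $F_j=\frac1{2\pi}\int e^{-ij\theta}F\circ R_\theta\,d\theta$. Integration by parts gives $\|F_j\|_m\le C|j|^{-s}\|F\|_{m+s}$. By \eqref{eq:dioph}, the function $D^{-1}F=\sum\alpha F_j/(e^{ij\alpha}-1)$ satisfies
\begin{equation}\label{eq:Dinv}
D(D^{-1}F)=F,\qquad \|D^{-1}F\|_m\le C_m\|F\|_{m+\tau+2}.
\end{equation}

For small $z=(\chi,g)\in\mathcal Z$, define functions $\psi,\varphi,\sigma$ of $(u,v)$ by
\[
v=\psi+\partial_1\chi(u,\psi),\qquad \varphi=u+\partial_2\chi(u,\psi),\qquad \sigma=\frac{uv}2+\psi(\varphi-u)-\chi(u,\psi).
\]
Thus $(\varphi,\psi)$ is the symplectic map generated by $\chi$. Let $\nu=\frac12(v\,du-u\,dv)$; this form is rotation invariant. Differentiating $\sigma$, first in $(u,v)$ and then along a variation $\kappa$ of $\chi$, we obtain
\begin{equation}\label{eq:sigma}
d\sigma=\psi\,d\varphi-\nu,\qquad \delta\sigma=\psi\,\delta\varphi-\kappa(u,\psi).
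\end{equation}
On $\D$ define
\[
E(z)=\ell(\varphi,D\varphi,g\circ\varphi,g\circ\varphi^+)-D\sigma=\frac{\Lambda(\varphi,\varphi^+)-\sigma^++\sigma}{\alpha}.
\]
The first expression shows that $E$ is tame, with its derivatives, uniformly in $n$. This gives \eqref{eq:N1} and \eqref{eq:N2}. By \eqref{eq:hyp}, $\|E(0)\|_0\to0$. The second expression and \eqref{eq:sigma} give
\begin{equation}\label{eq:dE}
\alpha\,dE=\big(\Lambda_1(\varphi,\varphi^+)+\psi\big)\,d\varphi+\big(\Lambda_2(\varphi,\varphi^+)-\psi^+\big)\,d\varphi^+ .
\end{equation}

The map $(\varphi,D\varphi)$ is $C^1$-close to the linear map $(u,Du)$. The latter has bounded norm, and its determinant $\sin\alpha/\alpha$ is bounded below by \eqref{eq:dioph} with $j=2$. Hence $(\varphi,D\varphi)$ and $(\varphi,\varphi^+)$ are embeddings of $\D$, and
\[
dE=a\,d\varphi+b\,d(D\varphi),\qquad \|a\|_0+\|b\|_0\le C\|E\|_1 .
\]
By \eqref{eq:sigma}, the coefficients of $\delta\varphi$ and $\delta\varphi^+$ in the variation of $\alpha E$ are the same as the coefficients in \eqref{eq:dE}. Therefore
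\begin{equation}\label{eq:deltaE}
E'(z)(\kappa,\eta)=a\,\delta\varphi+b\,D\delta\varphi+D\big(\kappa(u,\psi)\big)+\ell_y\cdot\eta\circ\varphi+\ell_{y'}\cdot\eta\circ\varphi^+ .
\end{equation}

Put $W=\ell_y+(\ell_{y'})^-$. The average of the last two terms in \eqref{eq:deltaE} is $\langle W\cdot\eta\circ\varphi\rangle$. By \eqref{eq:hyp} and interpolation, $W$ is $C^d$-close to $1$ when $n$ is large and $z$ is small. Given $e\in C^\infty(\D)$, let $\eta$ be the function from Lemma \ref{lem:abel}, continued periodically. Then
\[
\lambda=D^{-1}\big(e-\ell_y\cdot\eta\circ\varphi-\ell_{y'}\cdot\eta\circ\varphi^+\big)
\]
is well defined. Extend $\lambda$ linearly from $\D$ to a periodic function, define $\kappa$ by $\kappa(u,\psi)=\lambda$, and set $Q(z)e=(\kappa,\eta)$. Lemma \ref{lem:abel} and \eqref{eq:Dinv} give \eqref{eq:N3}. By \eqref{eq:deltaE},
\[
E'(z)Q(z)e-e=a\,\delta\varphi+b\,D\delta\varphi .
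\]
Since $\|\delta\varphi\|_1\le C\|\kappa\|_2$, this gives \eqref{eq:N4}.

Lemma \ref{lem:NM} now provides solutions of $E(z)=0$ which tend to zero in $C^\infty$ as $n\to\infty$. For these, both coefficients in \eqref{eq:dE} vanish. Hence $\Lambda_2(\varphi^-,\varphi)=\psi=-\Lambda_1(\varphi,\varphi^+)$, which is the equation of extremals.
\end{proof}

\section{Rotation discs -- proof of Theorems \ref{thm:elliptic} and \ref{thm:polygon}}\label{sec:loops}

The four billiards enter the proofs only through the next lemma. Write $\Delta=x'-x$, and put
\[
w(x^-,x,x^+)=\L_{y'}\big(x^-,x,f(x^-),f(x)\big)+\L_y\big(x,x^+,f(x),f(x^+)\big).
\]
This is the first order change of the action when the table is displaced at $x$.

\begin{lemma}\label{lem:models}
For each of the four billiards and every oval, the following hold with some $c>0$.
\begin{enumerate}
\item[(i)] $L_{12}\neq0$ on $\A$. The function $L$ extends smoothly to the diagonal and vanishes there. Moreover $L_{12}=\Delta\cdot b$, where $b$ is smooth and does not vanish on the diagonal.
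\item[(ii)] $w\ne0$ at three consecutive points of an orbit, and $|w|\ge c\,(x^+-x^-)$ whenever $x^-<x<x^+$ are close to each other.
\item[(iii)] Near the diagonal, the derivatives of $\L$ of order at most $m$ are $O(\Delta^{-m-1})$ in the region $|y-f(x)|+|y'-f(x')|\le c\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (iii) is clear from the formulas for $\L$.

\emph{Birkhoff and Minkowski billiards.} We have $d^2N_V=\mu(V)[V,\cdot\,]^2$, where $\mu>0$ is homogeneous of degree $-3$. For $V=\gamma(x')-\gamma(x)$,
\[
L=\Delta\, N(V/\Delta),\qquad L_{12}=-\mu(V)\,[V,\dot\gamma(x)]\,[V,\dot\gamma(x')].
\]
The two brackets are non-zero on $\A$, and vanish exactly to second order on the diagonal. This proves (i). If $V^\pm$ are the two chord vectors at $x$, then $w=(dN_{V^-}-dN_{V^+})(\n(x))$. On an orbit this covector is non-zero and annihilates $\dot\gamma(x)$, while $\n(x)$ is transversal to $\gamma$. For close points,
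\[
w=-\tfrac12(x^+-x^-)\,\mu(\dot\gamma)\,[\dot\gamma,\ddot\gamma]\,[\dot\gamma,\n]+O\big((x^+-x^-)^2\big).
\]

\emph{Outer billiards.} The function $L$ is smooth up to the diagonal, since
\[
L=-\frac{(f(x')-f(x))^2}{2\sin\Delta}+\frac{f(x)^2+f(x')^2}2\tan\frac\Delta2 .
\]
Let $\lambda,\lambda'$ be the lengths of the two tangent segments from the point $(x,x')$. They are positive, and vanish exactly to first order on the diagonal. Differentiation gives
\[
2L_1=\dot f(x)^2-f(x)^2-\lambda^2,\quad 2L_2=f(x')^2-\dot f(x')^2+\lambda'^2,\quad L_{12}=-\frac{\lambda\lambda'}{\sin\Delta},
\]
and $w=\lambda'(x^-,x)+\lambda(x,x^+)$.

\emph{Symplectic billiards.} Here $L_{12}=[\dot\gamma(x),\dot\gamma(x')]$ and $w=[\n(x),\gamma(x^+)-\gamma(x^-)]$. On an orbit, $\gamma(x^+)-\gamma(x^-)$ is a non-zero multiple of $\dot\gamma(x)$.
\end{proof}

To treat the symmetric and non-symmetric cases together, we put $k=1$ when no symmetry is imposed. We rescale $x$ so that the full turn has length $k$. Then $f$ has period $1$, and $\L$ is invariant under the simultaneous shift of $x,x'$ by $1$. All perturbations of $f$ will be $1$-periodic.

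A \emph{loop} is an orbit $(x_j)$ such that $x_{j+q}=x_j+p$ for some integers $p,q\geq1$, and $x_j\notin x_0+\Z$ for $0<j<q$. Consider the sum of the $q$ terms $\L$ along a chain
\[
x,\ x_1,\ \dots,\ x_{q-1},\ x'+p ,
\]
in which the values of $f$ at the two ends are replaced by $f(x)+y$ and $f(x')+y'$. Let $H$ be its Hessian in the intermediate points, evaluated at the loop. The loop is \emph{regular} if $H$ is invertible; for $q=1$ this condition is empty.

For a regular loop, the critical value of the sum with respect to the intermediate points is a smooth function $S(x,x',y,y')$ near $(x_0,x_0,0,0)$. At this point, by Lemma \ref{lem:models},
\begin{equation}\label{eq:S}
S_{xx'}=\pm\frac{\prod_{j=0}^{q-1}L_{12}(x_j,x_{j+1})}{\det H}\ne0,\qquad S_y+S_{y'}=w(x_{-1},x_0,x_1)\ne0 .
\end{equation}

Let $G$ be $C^2$-small and supported in a small neighborhood of $x_0+\Z$. It vanishes near the intermediate points. Hence every extremal of the generating function $S(x,x',G(x),G(x'))$ which stays near $x_0$ gives an orbit of the table $f+G$, after the intermediate points are inserted.

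Suppose that the sequences $\varphi(R_{j\alpha}\zeta)$, $\zeta\in\D$, are such extremals, that $(\varphi,\varphi^+)$ is an embedding, and that $\alpha/2\pi$ is irrational. Let $\iota(\zeta)\in\A$ be the initial chord of the corresponding orbit. Then
\[
T^q\circ\iota=\iota\circ R_\alpha+(p,p).
\]
The map $\iota$ is an embedding, because $(\varphi,\varphi^+)$ is recovered smoothly from $\iota$ and $T^q\circ\iota$. The point $\iota(0)$ has least period $qk/\gcd(p,k)$. So the image under $\iota$ of a small concentric disc is a rotation disc.

The extremals are not affected by a change of the coordinate $x$, by multiplying $S$ by a non-zero constant, or by adding to $S$ a constant or a \emph{coboundary} $P(x')-P(x)$. Below, $\beta$ is a fixed smooth function supported in $(-3,3)$ and equal to $1$ on $[-2,2]$.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
We may assume $\alpha\in(0,\pi)$. The orbit is a loop, where $x_0$ is the point visited once; shift it to $x_0=0$. The loop is regular. Indeed, a non-zero vector in the kernel of $H$ would make the direction $\{\delta x_0=0\}$ invariant under $dT^q$, whose eigenvalues are not real.

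The linearized equation of extremals gives $S_{xx}+S_{x'x'}=-2S_{xx'}\cos\alpha$ at the origin. So, after the modifications allowed above, $S(x,x',0,0)$ equals
\[
Q_\alpha(x,x')=\frac{(x^2+x'^2)\cos\alpha-2xx'}{2\sin\alpha}
\]
up to terms of order three. Let $s=S_y+S_{y'}\ne0$ and $a=S_y/s$, both evaluated at the origin. As $\eps\to0$, the functions
\[
\ell_\eps(x,\xi,y,y')=\frac1{\alpha\eps^2}\,S\Big(\eps x,\ \eps(x+\alpha\xi),\ \frac{\alpha\eps^2y}s,\ \frac{\alpha\eps^2y'}s\Big)
\]
converge in $C^\infty$ to $\alpha^{-1}Q_\alpha(x,x+\alpha\xi)+ay+(1-a)y'$. A direct computation gives $Q_\alpha(u,u^+)=\frac12(u^+v^+-uv)$, so \eqref{eq:hyp} holds.

Apply Proposition \ref{prop:lin} with the constant angle $\alpha$ and a sequence $\eps\to0$. The required perturbation is $G(x)=\alpha\eps^2s^{-1}(\beta g)(x/\eps)$. Its $C^2$ norm is $O(\|g\|_2)$, which tends to zero.
\end{proof}

When the loop belongs to a family of periodic orbits, the perturbation can be made small with all its derivatives.

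\begin{lemma}\label{lem:family}
Suppose that a loop of the table $f$ is regular, and that $S(x,x,0,0)$ is constant near $x_0$. Then there are arbitrarily $C^\infty$-small functions $G$, supported in an arbitrarily small neighborhood of $x_0+\Z$, such that $f+G$ has a rotation disc whose center generates a loop with the same $p,q$, arbitrarily close to the given one.
\end{lemma}

\begin{proof}
Subtract the constant, and then the coboundary with $P'(x)=S_{x'}(x,x,0,0)$. We get
\[
S(x,x',0,0)=\tfrac12(x'-x)^2\,m(x,x'),\qquad m(x_0,x_0)=-S_{xx'}\ne0 .
\]
After changing the sign of $S$ if necessary, and changing the coordinate, we have $x_0=0$ and $m(x,x)\equiv1$. Now dilate $x$ and multiply $S$ by a constant, keeping this normalization. We can arrange that the interval $|x|\le10$ corresponds to as small a neighborhood of $x_0$ as we wish. These choices are fixed from now on. For $|x|,|x'|\le10$ and small $y,y'$ we have
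\[
S=\tfrac12(x'-x)^2m(x,x')+A(x,x')\,y+B(x,x')\,y'+O(y^2+y'^2),
\]
and $s(x)=A(x,x)+B(x,x)\neq0$ by \eqref{eq:S}.

With $x'=x+\alpha\xi$, put
\[
\ell_\alpha(x,\xi,y,y')=\frac1{\alpha^2}\,S\Big(x,\ x',\ \alpha^2\,\frac{y-x^2/2}{s(x)},\ \alpha^2\,\frac{y'-x'^2/2}{s(x')}\Big).
\]
As $\alpha\to0$, this converges in $C^\infty([-2,2]^4)$ to
\[
\tfrac12(\xi^2-x^2)+a(x)\,y+(1-a(x))\,y',\qquad a(x)=A(x,x)/s(x).
\]
At the same time $Du\to v$ and $D(uv/2)\to\frac12(v^2-u^2)$. Therefore \eqref{eq:hyp} holds along any sequence $\alpha\to0$.

Take $\alpha_n=2\pi/(n+\sqrt2)$, $n\ge1$. Given $j\neq0$, let $l$ be the integer nearest to $j/(n+\sqrt2)$, so that $|l|\le|j|$. The distance from $l\sqrt2$ to $\Z$ is at least $1/(4|l|)$ when $l\ne0$. Hence
\[
|e^{ij\alpha_n}-1|\ge\frac{4\,|j-ln-l\sqrt2|}{n+\sqrt2}\ge\frac{\alpha_n}{2\pi|j|},
\]
and this also holds when $l=0$. So \eqref{eq:dioph} is satisfied with constants independent of $n$, and Proposition \ref{prop:lin} applies. It gives a rotation disc for the perturbation
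\[
G(x)=\alpha_n^2\,\beta(x)\,\frac{g_n(x)-x^2/2}{s(x)},
\]
which tends to zero in $C^\infty$. The center of this disc corresponds to $x=\varphi_n(0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
For the circle, $x_j=x_0+jr$ is a loop with $q=1$ and $p=r$. The function $S(x,x,0,0)$ is constant by rotational symmetry. Lemma \ref{lem:family} gives a nearby $k$-symmetric oval and a rotation disc whose center is again an orbit of the form $x_j=x_0'+jr$. Such an orbit is a regular $k$-gon of rotation number $r/k$.
\end{proof}

\section{Density -- proof of Theorem \ref{thm:dense}}\label{sec:dense}

We keep the normalization of Section \ref{sec:loops}. The aim is to create families of periodic orbits near the boundary, or near a KAM curve, by a small perturbation on a given arc.

First we check that a KAM curve $U$ respects the symmetry. A priori we only have $U(\theta+k)=U(\theta)+k$. Let $t$ be the largest number such that $U(\cdot+t)\le U+1$. Both sides describe orbits, and they agree at some $\theta$. Since $L_{12}$ has constant sign, the left side of \eqref{eq:EL} is strictly monotone, in the same direction, in $x^-$ and in $x^+$. So the two sides also agree at $\theta\pm\omega$, and hence everywhere. Iterating $k$ times gives $t=1$, that is, $U(\theta+1)=U(\theta)+1$.

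For any smooth increasing $U$ with this property, set
\[
\E_\rho[U](\theta)=L_2\big(U(\theta-\rho),U(\theta)\big)+L_1\big(U(\theta),U(\theta+\rho)\big).
\]
Integrating the derivative of $L(U(\theta),U(\theta+\rho))$ over a period, we obtain
\begin{equation}\label{eq:mean}
\int_0^1\E_\rho[U]\,U'\,d\theta=0 .
\end{equation}
The next lemma is classical; compare \cite{La,MM} for the boundary and \cite{LM} for KAM curves.

\begin{lemma}\label{lem:formal}
Let $\omega$ be either $0$ or the rotation number of a KAM curve. For every $M$ there is $U_h=U_0+hu_1+\dots+h^Mu_M$, with smooth $1$-periodic $u_j$, such that
\[
\|\E_{\omega+h}[U_h]\|_m\le C_{M,m}|h|^M
\]
for all $m$ and all small $h$ (positive, if $\omega=0$). Here $U_0$ is a lift of a diffeomorphism of $\R/\Z$, and in the second case it parametrizes the given KAM curve.
\end{lemma}

\begin{proof}
Let $\omega=0$. By Lemma \ref{lem:models}(i), $L$ differs by a coboundary from $\Delta^3a(x,x')$, where $a(x,x)\ne0$. Choose $U_0$ so that $a(U_0,U_0)\,U_0'^3$ is a constant $a_0$, and use $U_0^{-1}$ as the coordinate. Then $a(x,x)\equiv a_0$, and Taylor expansion gives
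\[
\E_h[U]=-6a_0h^3\,U'U''+O(h^4),
\]
with a remainder that depends smoothly on $U$. In particular $\E_h[\theta]=O(h^4)$.

Suppose that $\E_h[U_h]=h^{j+3}r+O(h^{j+4})$, where $j\ge1$. By \eqref{eq:mean}, $r$ has zero mean, so $6a_0u_j''=r$ has a periodic solution. Adding $h^ju_j$ to $U_h$ removes the leading term.

Now let $\omega\ne0$, and suppose that $\E_{\omega+h}[U_h]=h^jr+O(h^{j+1})$, where $j\ge1$. By \eqref{eq:mean}, $rU_0'$ has zero mean. Put
\[
b(\theta)=L_{12}\big(U_0(\theta),U_0(\theta+\omega)\big)\,U_0'(\theta)\,U_0'(\theta+\omega).
\]
The function $U_0'$ solves the linearized equation. Hence adding $h^jU_0'\eta$ to $U_h$ changes $rU_0'$ by $B(\theta)-B(\theta-\omega)$, where $B(\theta)=b(\theta)\big(\eta(\theta+\omega)-\eta(\theta)\big)$. Since $\omega$ is Diophantine, we can find a smooth periodic $B$ for which this change is $-rU_0'$. Since $b$ has constant sign, we can add a constant to $B$ so that $B/b$ has zero mean. Then we solve for $\eta$.
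\end{proof}

\begin{lemma}\label{lem:close}
Let $J$ be an open interval. Let $\V$ be an open set which meets the boundary of $\A$ or a KAM curve of the table $f$. Then there are arbitrarily $C^\infty$-small functions $G$, supported in $J+\Z$, such that $f+G$ has a rotation disc with center in $\V$.
\end{lemma}

\begin{proof}
Fix $m\ge2$. We shall construct a $C^m$-small perturbation to which Lemma \ref{lem:family} applies. Let $\rho=p/q$, with $q\to\infty$, be equal to $1/q$ in the boundary case, and to a continued fraction convergent of $\omega$ in the KAM case. Let $U=U_{\rho-\omega}$ be given by Lemma \ref{lem:formal}, with a large $M$ to be chosen. The function $\E=\E_\rho[U]$ is $O(q^{-M})$ with all its derivatives. Multiplicative constants below may depend on $M$ and $m$, but the exponents $d$ and $d_m$ do not depend on $M$.

The points $x_j^0(\theta)=U(\theta+j\rho)$, $0\le j<q$, are at distance at least $c/q$ from each other modulo $1$. Consider a chain
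\[
U(\theta),\ x_1,\ \dots,\ x_{q-1},\ U(\theta)+p ,
\]
in which the value of $f$ at both ends is increased by $y$. Denote its action by $\mathcal S(\theta,Z)$, where $Z=(x_1,\dots,x_{q-1},y)$. Put $Z^0(\theta)=(x_1^0,\dots,x_{q-1}^0,0)$. We want to solve the $q$ equations
\begin{equation}\label{eq:system}
\partial_{x_j}\mathcal S=0\quad(0<j<q),\qquad \mathcal S=\mathcal S(0,Z^0(0)).
\end{equation}
Along $Z^0$ we have
\[
\partial_{x_j}\mathcal S=\E(\theta+j\rho),\qquad \frac{d}{d\theta}\mathcal S=\sum_{j=0}^{q-1}(\E U')(\theta+j\rho).
\]
So $Z^0$ satisfies \eqref{eq:system} up to an error which is $O(q^{1-M})$ in $C^m$, as a function of $\theta$.

Next we bound the inverse of the Jacobian of \eqref{eq:system} at $Z^0$. Let $H$ be the Hessian in $x_1,\dots,x_{q-1}$. Put $\xi_j=U'(\theta+j\rho)$ and $b_j=L_{12}(x^0_j,x^0_{j+1})$. Differentiating the definition of $\E$, we find that for $\eta_0=\eta_q=0$,
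\[
\sum_{i,j}H_{ij}(\xi_i\eta_i)(\xi_j\eta_j)=-\sum_{j=0}^{q-1}b_j\xi_j\xi_{j+1}(\eta_{j+1}-\eta_j)^2+\sum_{j=1}^{q-1}\E'(\theta+j\rho)\,\xi_j\eta_j^2 .
\]
By Lemma \ref{lem:models}(i), the $b_j$ have the same sign and $|b_j|\ge c/q$. Moreover $\sum(\eta_{j+1}-\eta_j)^2\ge q^{-2}\sum\eta_j^2$. So $H$ is definite for $M\ge4$, and $\|H^{-1}\|\le Cq^3$.

The last row of the Jacobian has entries $O(q^{-M})$, except for its last entry $w$. By Lemma \ref{lem:models}(ii), $|w|\ge c/q$. By Lemma \ref{lem:models}(iii), the derivatives of $\mathcal S$ of any fixed order are bounded by a power of $q$, independent of $M$, within distance $c/q$ of $Z^0$. Hence for large $M$ the inverse of the Jacobian is $O(q^d)$.

The contraction principle now gives a smooth solution $Z(\theta)$ of \eqref{eq:system} with $|Z-Z^0|\le Cq^{d+1-M}$. Write the equations in terms of $Z-Z^0$ and differentiate them $m$ times in $\theta$. By induction on the order of the derivative,
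\[
\|Z-Z^0\|_m\le Cq^{d_m-M}.
\]

Fix $x_0\in J$. Let $G_1$ be the function $y(U^{-1}(x))$, multiplied by a cutoff equal to $1$ near $x_0$ and supported within distance $c/(4q)$ of $x_0$, and continued periodically. Then $\|G_1\|_m\le Cq^{d_m+m-M}$. This tends to zero if $M$ is chosen large enough.

For $U(\theta)$ near $x_0$, the intermediate points $x_j(\theta)$ lie outside the support of $G_1$. So for the table $f+G_1$ our chains are critical with respect to the intermediate points, and their action is constant. Differentiating the action in $\theta$ gives the equation \eqref{eq:EL} at the end point as well. We have obtained a loop through $x_0$ for which $S(x,x,0,0)$ is constant. It is regular, because its Hessian differs from $H$ by $O(q^{d_m-M})$, after increasing $d_m$.

The numbers $j\rho$, $j\in\Z$, are $k/q$-dense modulo $k$, while $U\to U_0$ and $\rho\to\omega$. So for large $q$ one of the chords of this loop lies in $\V$. It remains to apply Lemma \ref{lem:family} to the table $f+G_1$, and to recall that the image of a rotation disc under $T$ is a rotation disc.
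\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $f_0$ describe $\gamma$, and let $J_1$ be a parameter interval corresponding to a subarc of $J$. Fix a complete translation invariant metric $\operatorname{dist}$ on $C^\infty(\R/\Z)$. Fix also a countable basis $\V_1,\V_2,\dots$ of open sets in the plane of pairs $(x,x')$, taken modulo the full turn. We construct tables $f_i$, nested open intervals $J_i$, and sets
\[
B_i=\{f_{i-1}+G:\ G=0\text{ outside }J_i+\Z,\ \operatorname{dist}(G,0)<\delta_i\}.
\]
Choose $\delta_1$ so that $B_1$ consists of ovals from the prescribed neighborhood of $\gamma$.

Suppose that $B_i$ is defined. If some table in $B_i$ has a rotation disc with center in $\V_i$, we call step $i$ \emph{successful}, and let $f_i$ be such a table. The orbit of the center has finitely many vertices modulo $1$. So we can choose an open interval $J_{i+1}\subset J_i$, and shrink the disc, in such a way that no orbit in the disc has a vertex in $\overline{J_{i+1}}+\Z$. If there is no such table, we put $f_i=f_{i-1}$ and $J_{i+1}=J_i$. In both cases we choose $\delta_{i+1}\le\delta_i/2$ so small that $\overline{B_{i+1}}\subset B_i$.

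The tables $f_i$ converge to a table $f\in\bigcap_iB_i$, and we let $\tilde\gamma$ be the corresponding oval. Since $f=f_i$ outside $J_{i+1}+\Z$, the disc chosen at a successful step $i$ is also a rotation disc of $f$.

Finally, suppose that $\V_i$ meets the boundary of $\A$ or a KAM curve of $f$. Apply Lemma \ref{lem:close} to the table $f$ and the interval $J_i$. Since $f\in B_i$, a sufficiently small perturbation provided by the lemma is again in $B_i$, and it has a rotation disc with center in $\V_i$. Therefore step $i$ was successful, and $f$ itself has a rotation disc with center in $\V_i$. This proves the theorem.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Is there a non-elliptic oval with a smooth first integral $F$ such that $dF\ne0$ on a \emph{dense} subset of $\A$? The last argument would produce one if Lemma \ref{lem:close} held for every open set $\V\subset\A$. That would contain a $C^\infty$ closing lemma for billiards.
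\item Can a closed real-analytic oval have a rotation disc? Our perturbations rely on cutoff functions and on extension operators.
\item Does Theorem \ref{thm:elliptic} extend to elliptic orbits of arbitrary period in higher dimensions? One would need to replace Lemma \ref{lem:abel} by an inversion of averages over tori.
\item In the Minkowski case we kept the norm fixed. Does Theorem \ref{thm:dense} remain true in the setting of \cite{BT}, where the table is the unit circle of the norm?
\end{enumerate}

\end{document}
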